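\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ba}{\backslash}
\newcommand{\norma}[1]{\|{#1}\|_1}

\title[Dirac multiplicities by counting monomials]{An elementary proof of the formula for the Dirac multiplicities on lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boldt and Lauret expressed the multiplicities of the Dirac eigenvalues of a spin lens space in terms of the one-norms of the points of an affine congruence lattice.
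We give a short proof of their formula, valid for every lens space and every spin structure, starting from the definition of the Dirac operator.
The operator is triangular on spinor-valued polynomials, and the formula follows by listing the invariant monomials.
No highest weight theory, spherical harmonics or generating functions are used, and the spectrum of the sphere is not assumed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Dirac operator $D$ of a closed Riemannian spin manifold has a discrete real spectrum, which can be written down only for rather special manifolds.
The basic example is the round sphere $S^n$, with eigenvalues $\pm\lambda_k$, where
$$
\lambda_k=k+\tfrac n2,\qquad k\geq0.
$$
This goes back to Hitchin~\cite{Hitchin} for $n=3$ and to Sulanke~\cite{Sulanke} in general.
Other derivations are due to B\"ar~\cite{Bar96}, by means of Killing spinors, and to Trautman~\cite{Trautman}, by means of spinor-valued harmonic polynomials.

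From now on let $n=2m-1$ with $m\geq2$.
A spin structure on a spherical space form $M_\Gamma=\Gamma\ba S^n$ amounts to a lift $\tau:\Gamma\to\Spin(2m)$ of the group $\Gamma\subset\SO(2m)$.
Passing to the quotient creates no new eigenvalues, so the problem is to find the multiplicities $\mult_{(M_\Gamma,\tau)}(\pm\lambda_k)\geq0$.
B\"ar~\cite{Bar96} encoded them, using the half-spin characters $\chi^\pm$, in the identity
\begin{equation}\label{eq1:Bar}
\sum_{k\geq0}\mult_{(M_\Gamma,\tau)}(\mp\lambda_k)\,z^k
=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}
\frac{\chi^\pm(\tau(\gamma))-z\,\chi^\mp(\tau(\gamma))}{\det(1-z\gamma)}.
\end{equation}

For a lens space $L$, Boldt and Lauret~\cite{BL} found the individual multiplicities.
They attach to $(L,\tau)$ a subset $\mathcal L$ of $\EE^m=(\frac12+\Z)^m$ cut out by one congruence (see Section~\ref{sec:lattices}).
For $\mu\in\EE^m$, put $\norma{\mu}=\sum_j|\mu_j|$ and let $R(\mu)$ be the number of negative entries of $\mu$.
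For integers $\epsilon$ and $k\geq0$, put
\begin{equation}\label{eq1:N}
N_{\mathcal L}(\epsilon,k)=\#\{\mu\in\mathcal L:\ \norma{\mu}=k+\tfrac m2,\ R(\mu)\equiv\epsilon\ (\mathrm{mod}\ 2)\}.
\end{equation}
Their main theorem \cite[Thm.~4.3]{BL} is the pair of formulas
\begin{equation}\label{eq1:main}
\begin{aligned}
\mult_{(L,\tau)}(-\lambda_k)&=\sum_{r=0}^k\tbinom{r+m-2}{m-2}\,N_{\mathcal L}(r,k-r),\\
\mult_{(L,\tau)}(+\lambda_k)&=\sum_{r=0}^k\tbinom{r+m-2}{m-2}\,N_{\mathcal L}(r+1,k-r).
\end{aligned}
\end{equation}
The proof in \cite{BL} first identifies the eigenspaces of the sphere with irreducible representations of $\Spin(2m)$, using Frobenius reciprocity, a branching law and a computation with root vectors.
It then finds their weight multiplicities by an induction, which needs a tensor product decomposition, the weight multiplicities of the spherical harmonics and a binomial identity in each of several parity cases.

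The purpose of this note is to replace all of this by two observations.
The first is that $D$ is triangular on spinor-valued polynomials.
Each multiplicity is therefore a difference of two dimensions of spaces of invariant polynomials, on which no differential equation is imposed (Proposition~\ref{prop2:spectrum}).
The second is that for a lens space the invariant spinor-valued monomials are indexed by the pairs $(\mu,p)\in\mathcal L\times\N_0^m$ (Lemmas~\ref{lem3:invariant} and~\ref{lem4:list}).
Taking the difference removes the pairs with $p_m>0$, and \eqref{eq1:main} counts the pairs that remain.

The closest earlier simplifications concern the Laplace operator on functions, for which the analogue of \eqref{eq1:main} is due to Lauret, Miatello and Rossetti~\cite{LMR}.
Mohades and Honari~\cite[\S4]{MH} reproved it by sorting monomials according to their weight and using the harmonic decomposition of polynomials; our count is a spinorial counterpart of theirs.
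A further proof, in \cite[\S3]{LMRsurvey}, expands Molien's formula.
The corresponding route for spinors starts from \eqref{eq1:Bar}, and Sharma~\cite[\S2.2]{Sharma} views the case $m=2$ of \eqref{eq1:main} as a specialization of that identity.
The argument below needs neither B\"ar's theorem nor such an expansion (see Remark~\ref{rem4:Bar}).

The geometric statements that we prove along the way are not new.
The description of spinor fields as vector-valued functions and the identities of Lemma~\ref{lem2:D} are classical; see \cite{Trautman} and \cite{DSS}.
Proposition~\ref{prop2:spectrum} is equivalent to \eqref{eq1:Bar}, and it reflects the Fischer decomposition of Clifford analysis~\cite{DSS}.
We obtain it directly, by the triangularity argument familiar from orthogonal polynomials.
Our contribution is the resulting short path to \eqref{eq1:main}, and in particular the enumeration in Section~\ref{sec:spectra}.

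Section~\ref{sec:preliminaries} treats the Dirac operator on an arbitrary spherical space form and recalls the spin structures of lens spaces.
Section~\ref{sec:lattices} identifies $\mathcal L$ with the set of weights of the invariant monomials.
The formulas \eqref{eq1:main} are proved in Section~\ref{sec:spectra}.

\section{Preliminaries}\label{sec:preliminaries}

In this section we fix conventions and reduce the spectral problem to a count of invariant polynomials.
From spin geometry we take only the standard descriptions of the spinor module, of the Dirac operator of a symmetric space and of the spin structures of a quotient, all stated below, together with the fact that $D$ is symmetric for the $L^2$-product (see \cite{Friedrich}).

\subsection{The Dirac operator on spherical space forms}

Let $e_1,\dots,e_{2m}$ be the standard basis of $\R^{2m}$.
We work in the Clifford algebra in which $x^2=-|x|^2$ for $x\in\R^{2m}$.
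The group $G=\Spin(2m)$ covers $\SO(2m)$ through $\Theta(g)x=gxg^{-1}$.
The complex spinor module $\Sigma$ has a basis $\{v_\nu:\nu\in\{\pm\frac12\}^m\}$ with
$$
e_{2j-1}e_{2j}\,v_\nu=2i\nu_j\,v_\nu\qquad(1\leq j\leq m).
$$
The half-spinor space $\Sigma^\pm$ is spanned by the $v_\nu$ with $(-1)^{R(\nu)}=\pm1$.
The two spaces $\Sigma^\pm$ are preserved by $G$ and interchanged by multiplication with a nonzero vector.

Write $S^n=G/K$, where $K\simeq\Spin(n)$ is the stabilizer of $e_{2m}$.
A spinor field on $S^n$ is a smooth map $F:G\to\Sigma^+$ such that $F(gu)=u^{-1}F(g)$ for $u\in K$.
The elements $X_j=\frac12e_je_{2m}$, $1\leq j\leq n$, give an orthonormal frame at the base point, and Clifford multiplication by the $j$-th frame vector is the action of $e_{2m}e_j$ on $\Sigma^+$.
Since $G/K$ is symmetric, the Dirac operator is (see \cite[\S3.5]{Friedrich})
\begin{equation}\label{eq2:D}
(DF)(g)=\sum_{j=1}^n e_{2m}e_j\,\frac{d}{dt}\Big|_{t=0}F(g\exp(tX_j)).
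\end{equation}
The overall sign of $D$ is a matter of convention.
Ours is that of \cite[proof of Prop.~2.1]{BL}: the frame is the same, and its last vector acts by $-i$ on $v_{(1/2,\dots,1/2)}$.

The substitution
\begin{equation}\label{eq2:F-f}
F(g)=g^{-1}f(ge_{2m}g^{-1})
\end{equation}
identifies spinor fields with smooth functions $f:S^n\to\Sigma^+$.
Left translation, which commutes with $D$, becomes the action $(g\cdot f)(x)=g\,f(g^{-1}xg)$.
We use the same formulas for functions with values in all of $\Sigma$.
We write $xf$ for the Clifford product $x\mapsto xf(x)$ and, if $f$ is defined on $\R^{2m}$, we put $\partial f=\sum_{j=1}^{2m}e_j\,\partial_jf$.
The operators $x$ and $\partial$ commute with $G$.

\begin{lemma}\label{lem2:D}
Let $f:\R^{2m}\to\Sigma$ be a homogeneous polynomial of degree $k$.
Then, on $S^n$,
$$
(D+\lambda_k)f=-x\,\partial f,
\qquad\qquad
(D-\lambda_k)(xf)=-\partial f.
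$$
\end{lemma}

\begin{proof}
By equivariance, it is enough to check the first identity at $x=e_{2m}$, that is, at $g=1$.
As $X_je_{2m}-e_{2m}X_j=-e_j$, the derivative in \eqref{eq2:D} is $-\frac12e_je_{2m}f-\partial_jf$ there.
Hence, at this point,
$$
Df=-\tfrac n2f-e_{2m}\sum_{j=1}^ne_j\,\partial_jf
=-\tfrac n2f-\partial_{2m}f-e_{2m}\,\partial f,
$$
and $\partial_{2m}f(e_{2m})=kf(e_{2m})$ by homogeneity.

Under \eqref{eq2:F-f}, the function $xf$ corresponds to $e_{2m}F$.
Since $e_{2m}$ anticommutes with each $e_{2m}e_j$ in \eqref{eq2:D}, we have $D(xf)=-xDf$.
So the second identity is the first one multiplied by $-x$.
\end{proof}

Let $\Gamma\subset\SO(2m)$ be a finite group acting freely on $S^n$.
The spin structures of $M_\Gamma=\Gamma\ba S^n$ correspond to the homomorphisms $\tau:\Gamma\to G$ with $\Theta\circ\tau=\mathrm{Id}_\Gamma$ (see \cite[\S2.2]{Friedrich}).
The spinor fields of $(M_\Gamma,\tau)$ are the $\tau(\Gamma)$-invariant spinor fields of $S^n$, and its Dirac operator is the restriction of $D$.

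Let $P_k^\pm$ be the space of $\tau(\Gamma)$-invariant homogeneous polynomials $\R^{2m}\to\Sigma^\pm$ of degree $k$, with $P_{-1}^\pm=0$.

\begin{proposition}\label{prop2:spectrum}
Every Dirac eigenvalue of $(M_\Gamma,\tau)$ is of the form $\pm\lambda_k$ with $k\geq0$, and
$$
\mult_{(M_\Gamma,\tau)}(\mp\lambda_k)=\dim P_k^\pm-\dim P_{k-1}^\mp .
$$
\end{proposition}

\begin{proof}
We have $xP_{k-1}^\mp\subset P_k^\pm$ and $\partial P_k^\pm\subset P_{k-1}^\mp$.
Consider the following spaces of spinor fields on $M_\Gamma$:
$$
U_k^+=P_k^+\big|_{S^n},\qquad U_k^-=(xP_k^-)\big|_{S^n}.
$$
A homogeneous polynomial is determined by its values on $S^n$, and $x^2=-1$ there.
Thus $\dim U_k^\pm=\dim P_k^\pm$ and $U_{k-1}^\mp\subset U_k^\pm$.
By Lemma~\ref{lem2:D},
\begin{equation}\label{eq2:triangular}
(D\pm\lambda_k)\,U_k^\pm\subset U_{k-1}^\mp .
\end{equation}
In particular, $D$ preserves all of these spaces.
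Being symmetric, it also preserves the orthogonal complement $W_k^\pm$ of $U_{k-1}^\mp$ in $U_k^\pm$.
Then \eqref{eq2:triangular} forces $D=\mp\lambda_k$ on $W_k^\pm$, a space of dimension $\dim P_k^\pm-\dim P_{k-1}^\mp$.

By induction on $k$, the sum of all the spaces $W_j^\pm$ contains $U_k^+$ and $U_k^-$.
Hence it contains the restriction of every invariant $\Sigma^+$-valued polynomial.
These restrictions are dense in the $L^2$-spinor fields of $M_\Gamma$, by the Weierstrass approximation theorem and averaging over $\tau(\Gamma)$.
As the numbers $\mp\lambda_k$ are pairwise distinct, the $W_k^\pm$ are the full eigenspaces, and there are no others.
\end{proof}

\subsection{Lens spaces and their spin structures}

For $\theta\in\R^m$ let
$$
t(\theta)=\prod_{j=1}^m(\cos\theta_j+\sin\theta_j\,e_{2j-1}e_{2j})\in G.
$$
This element multiplies $v_\nu$ by $e^{2i\langle\nu,\theta\rangle}$, and $\Theta(t(\theta))$ rotates the plane of $e_{2j-1},e_{2j}$ by the angle $2\theta_j$.

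Let $q\in\N$ and let $s\in\Z^m$ have all its entries coprime to $q$.
Put $\tilde\gamma=t(\pi s/q)$ and $\gamma=\Theta(\tilde\gamma)$.
The \emph{lens space} $L(q;s)$ is $\langle\gamma\rangle\ba S^n$.
A spin structure on it is a choice of $\tau(\gamma)\in\{\pm\tilde\gamma\}$ with $\tau(\gamma)^q=1$.
Since $\tilde\gamma^q=(-1)^{s_1+\dots+s_m}$, this gives Franc's list~\cite{Franc}, which we label as in \cite{BL}.
\begin{itemize}
\item If $q$ is odd, the only choice is $\tau(\gamma)=\tilde\gamma^{\,q+1}$.
\item If $q$ is even, all $s_j$ are odd, so a spin structure exists only for even $m$.
In that case there are two, namely $\tau_h(\gamma)=(-1)^{h+h_{q;s}}\,\tilde\gamma$ for $h=0,1$, where $h_{q;s}=\sum_j\lfloor s_j/q\rfloor$.
\end{itemize}

\section{Affine congruence lattices}\label{sec:lattices}

In this section we find a basis of $P_k^\pm$ for a lens space $L=L(q;s)$ with spin structure $\tau$.
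Following \cite{BL}, the \emph{affine congruence lattice} $\mathcal L$ of $(L,\tau)$ is the set of $\mu=\frac12(a_1,\dots,a_m)\in\EE^m$ such that
\begin{equation}\label{eq3:lattice}
\begin{cases}
\sum_ja_js_j\equiv0\pmod q&\text{if $q$ is odd},\\[1mm]
\sum_ja_js_j\equiv(h+h_{q;s})\,q\pmod{2q}&\text{if $q$ is even and $\tau=\tau_h$}.
\end{cases}
\end{equation}

Put $w_j=x_{2j-1}-ix_{2j}$.
The $\Sigma$-valued polynomials on $\R^{2m}$ have a basis consisting of the \emph{monomials}
$$
w^\alpha\,\overline w^{\,\beta}\,v_\nu,\qquad\alpha,\beta\in\N_0^m,\quad\nu\in\{\pm\tfrac12\}^m.
$$
We call $\mu=\alpha-\beta+\nu\in\EE^m$ the \emph{weight} of this monomial.

\begin{lemma}\label{lem3:invariant}
The monomials of degree $k$ with $(-1)^{R(\nu)}=\pm1$ and with weight in $\mathcal L$ form a basis of $P_k^\pm$.
\end{lemma}

\begin{proof}
Composition with $\Theta(t(\theta))^{-1}$ multiplies $w_j$ by $e^{2i\theta_j}$.
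So $t(\theta)$ multiplies a monomial of weight $\mu=\frac12a$ by $e^{i\langle a,\theta\rangle}$.
Thus $\tau(\gamma)$ is diagonal in the basis of monomials, with entries
$$
e^{2\pi i\frac{q+1}{2}\langle a,s\rangle/q}\quad(q\text{ odd}),
\qquad\quad
(-1)^{h+h_{q;s}}\,e^{\pi i\langle a,s\rangle/q}\quad(q\text{ even}).
$$
Such an entry equals $1$ exactly when \eqref{eq3:lattice} holds; for odd $q$, note that $\frac{q+1}2$ is invertible modulo $q$.
\end{proof}

\section{Dirac multiplicities of lens spaces}\label{sec:spectra}

It remains to list the monomials of a given weight.
The point is that, within one coordinate plane, there is exactly one of them in each degree from the lowest on.
For $p\in\N_0^m$ we write $|p|=p_1+\dots+p_m$.

\begin{lemma}\label{lem4:list}
Let $\mu\in\EE^m$.
The monomials $w^\alpha\overline w^{\,\beta}v_\nu$ of weight $\mu$ are in bijection with the elements $p\in\N_0^m$, in such a way that
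$$
|\alpha|+|\beta|=\norma{\mu}-\tfrac m2+|p|
\qquad\text{and}\qquad
R(\nu)\equiv R(\mu)+|p|\pmod2 .
$$
\end{lemma}

\begin{proof}
The equations $\alpha_j-\beta_j+\nu_j=\mu_j$ are independent of each other.
Fix $j$ and let $b=|\mu_j|-\frac12$.
If $\mu_j>0$, the solutions $(\alpha_j,\beta_j,\nu_j)$ are
$$
(b,0,\tfrac12),\quad(b+1,0,-\tfrac12),\quad(b+1,1,\tfrac12),\quad(b+2,1,-\tfrac12),\quad\dots
$$
If $\mu_j<0$, interchange the first two entries and negate the third.
Number the solutions in this order by $p_j=0,1,2,\dots$.
Then $\alpha_j+\beta_j=b+p_j$, and $\nu_j$ has the sign of $(-1)^{p_j}\mu_j$.
Now add the degrees and multiply the signs over all $j$.
\end{proof}

\begin{theorem}[Boldt--Lauret]\label{thm4:main}
Let $L$ be a lens space of dimension $2m-1$ with spin structure $\tau$ and affine congruence lattice $\mathcal L$.
The Dirac eigenvalues of $(L,\tau)$ lie among the numbers $\pm\lambda_k=\pm(k+m-\frac12)$, $k\geq0$, and
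\begin{align*}
\mult_{(L,\tau)}(-\lambda_k)&=\sum_{r=0}^k\tbinom{r+m-2}{m-2}\,N_{\mathcal L}(r,k-r),\\
\mult_{(L,\tau)}(+\lambda_k)&=\sum_{r=0}^k\tbinom{r+m-2}{m-2}\,N_{\mathcal L}(r+1,k-r).
\end{align*}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem3:invariant} and~\ref{lem4:list}, $\dim P_k^\pm$ is the number of pairs $(\mu,p)\in\mathcal L\times\N_0^m$ with
\begin{equation}\label{eq4:pairs}
\norma{\mu}-\tfrac m2+|p|=k,\qquad(-1)^{R(\mu)+|p|}=\pm1 .
\end{equation}
Lowering $p_m$ by one maps those pairs that have $p_m>0$ bijectively onto the pairs counted by $\dim P_{k-1}^\mp$.
By Proposition~\ref{prop2:spectrum}, $\mult_{(L,\tau)}(\mp\lambda_k)$ is therefore the number of solutions of \eqref{eq4:pairs} with $p_m=0$.

Sort these solutions by $r=|p|\in\{0,\dots,k\}$.
There are $\binom{r+m-2}{m-2}$ choices of $(p_1,\dots,p_{m-1})$.
By \eqref{eq1:N}, there are $N_{\mathcal L}(r,k-r)$ choices of $\mu$ for the upper sign in \eqref{eq4:pairs}, and $N_{\mathcal L}(r+1,k-r)$ for the lower sign.
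\end{proof}

The isospectrality criterion \cite[Cor.~4.5]{BL} follows just as it does there.

\begin{corollary}
Two spin lens spaces of the same dimension, with affine congruence lattices $\mathcal L$ and $\mathcal L'$, have the same Dirac spectrum if and only if $N_{\mathcal L}(\epsilon,k)=N_{\mathcal L'}(\epsilon,k)$ for $\epsilon=0,1$ and all $k\geq0$.
\end{corollary}

\begin{proof}
The terms with $r=0$ in Theorem~\ref{thm4:main} are $N_{\mathcal L}(0,k)$ and $N_{\mathcal L}(1,k)$, and all other terms involve smaller one-norms.
So the multiplicities and the numbers $N_{\mathcal L}(\epsilon,k)$ determine each other recursively.
\end{proof}

\begin{remark}
The proof explains the shape of the formula.
The Dirac spectrum of $(L,\tau)$, with multiplicities, is the family of numbers
$$
(-1)^{R(\mu)+|p|+1}\left(\norma{\mu}+|p|+\tfrac{m-1}2\right),
\qquad(\mu,p)\in\mathcal L\times\N_0^{m-1}.
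$$
\end{remark}

\begin{remark}\label{rem4:Bar}
Molien's formula gives
$$
\sum_{k\geq0}\dim P_k^\pm\,z^k=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\frac{\chi^\pm(\tau(\gamma))}{\det(1-z\gamma)},
$$
so B\"ar's identity \eqref{eq1:Bar} is a consequence of Proposition~\ref{prop2:spectrum}.
Deriving Theorem~\ref{thm4:main} from \eqref{eq1:Bar}, in the manner of \cite[\S3]{LMRsurvey}, would thus convert the dimensions $\dim P_k^\pm$ into sums over roots of unity and then convert these sums back into counts of lattice points.
Lemma~\ref{lem4:list} makes both conversions unnecessary.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bar96}
C.~B\"ar,
\emph{The Dirac operator on space forms of positive curvature},
J. Math. Soc. Japan \textbf{48} (1996), 69--83.

\bibitem{BL}
S.~Boldt and E.~A.~Lauret,
\emph{An explicit formula for the Dirac multiplicities on lens spaces},
J. Geom. Anal. \textbf{27} (2017), 689--725.
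Statement numbers refer to the preprint arXiv:1412.2599 of December 2014.

\bibitem{DSS}
R.~Delanghe, F.~Sommen and V.~Sou\v{c}ek,
\emph{Clifford algebra and spinor-valued functions},
Kluwer, Dordrecht, 1992.

\bibitem{Franc}
A.~Franc,
\emph{Spin structures and Killing spinors on lens spaces},
J. Geom. Phys. \textbf{4} (1987), 277--287.

\bibitem{Friedrich}
T.~Friedrich,
\emph{Dirac operators in Riemannian geometry},
Grad. Stud. Math. \textbf{25}, Amer. Math. Soc., Providence, 2000.

\bibitem{Hitchin}
N.~Hitchin,
\emph{Harmonic spinors},
Adv. Math. \textbf{14} (1974), 1--55.

\bibitem{LMR}
E.~A.~Lauret, R.~J.~Miatello and J.~P.~Rossetti,
\emph{Spectra of lens spaces from 1-norm spectra of congruence lattices},
Int. Math. Res. Not. IMRN (2016), 1054--1089.

\bibitem{LMRsurvey}
E.~A.~Lauret, R.~J.~Miatello and J.~P.~Rossetti,
\emph{Recent results on the spectra of lens spaces},
arXiv:1904.01146 (2019).

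\bibitem{MH}
H.~Mohades and B.~Honari,
\emph{On a relation between spectral theory of lens spaces and Ehrhart theory},
arXiv:1601.04256 (2016).

\bibitem{Sharma}
S.~Sharma,
\emph{Second-jet equivariant $\eta$ separations on lens spaces},
arXiv:2606.06403 (2026).

\bibitem{Sulanke}
S.~Sulanke,
\emph{Die Berechnung des Spektrums des Quadrates des Dirac-Operators auf der Sph\"are},
Ph.D. thesis, Humboldt-Universit\"at zu Berlin, 1979.

\bibitem{Trautman}
A.~Trautman,
\emph{The Dirac operator on hypersurfaces},
Acta Phys. Polon. B \textbf{26} (1995), 1283--1310; arXiv:hep-th/9810018.

\end{thebibliography}

\end{document}
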